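\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}

\title{Kelly's conjecture holds asymptotically for squares of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as and H\"aggkvist proved that a large regular tournament contains any fixed power of a Hamilton cycle. Kelly's conjecture, proved for large tournaments by K\"uhn and Osthus, says that it splits into edge-disjoint Hamilton cycles. We show that for squares the two phenomena occur together. Every regular tournament on $n$ vertices contains $(1/4-o(1))n$ edge-disjoint squares of Hamilton cycles, and these use all but $o(n^2)$ of its edges. The same holds in every oriented graph with minimum semidegree $(1/2-o(1))n$. We also obtain an asymptotically optimal cover by such squares, and a Hamilton decomposition in which almost all cycles pair up to form squares. An exact decomposition into squares need not exist, even when the degrees allow one, and for fourth and higher powers the asymptotic statement is false.
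\end{abstract}

\section{Introduction}
Once a graph is known to be Hamiltonian, there are two classical ways of asking for more. One can look for a denser spanning structure, such as a power of a Hamilton cycle, or for many Hamilton cycles with no common edge. The model result of the first kind is the theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}, which settles the P\'osa--Seymour conjecture for large graphs. The model result of the second kind is Walecki's decomposition of complete graphs of odd order. For undirected graphs the two directions have been brought together: Condon, Kim, K\"uhn and Osthus \cite{CKKO} showed that sufficiently dense regular graphs can be almost decomposed into powers of Hamilton cycles.

Both directions also have a long history for tournaments. The \emph{$k$-th power} of a directed path or cycle is obtained by sending an edge from each vertex to each of the next $k$ vertices, and the second power is called the \emph{square}. The \emph{minimum semidegree} $\delta^0(G)$ is the smallest in- or out-degree in $G$.

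\begin{thm}[\cite{BH}]
Fix $k$ and $\eps>0$. If $n$ is large, then every $n$-vertex tournament $T$ with $\delta^0(T)\ge (1/4+\eps)n$ contains the $k$-th power of a Hamilton cycle.
\end{thm}

Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS} replaced $\eps n$ by $O(n^{1-1/\lceil k/2\rceil})$ and tied this error term to the Tur\'an problem for complete bipartite graphs. They also asked what happens in oriented graphs. DeBiasio, Han, Lo, Molla, Piga and Treglown \cite{DHLMPT} then proved that $\delta^0(G)\ge(1/2-10^{-6000k})n$ is enough in any large oriented graph.

In the second direction, Kelly conjectured in 1968 that every regular tournament has a \emph{Hamilton decomposition}, that is, a partition of its edges into Hamilton cycles. Thomassen \cite{T} showed that $12n$ Hamilton cycles suffice to cover the edges. K\"uhn, Osthus and Treglown \cite{KOT} found $(1/2-o(1))n$ edge-disjoint Hamilton cycles, and a simpler proof of this was later given by Ferber, Long and Sudakov \cite{FLS}. The conjecture was settled for large $n$ by K\"uhn and Osthus.

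\begin{thm}[\cite{KO}]\label{kelly}
Every sufficiently large regular tournament has a Hamilton decomposition.
\end{thm}

It is natural to ask whether these theorems have a common extension. A $k$-th power of a Hamilton cycle uses $k$ out-edges at every vertex, so a regular tournament has room for at most $(n-1)/2k$ edge-disjoint copies. The only lower bound we are aware of comes from applying the result of \cite{DHLMPT} repeatedly, and for squares it is about $10^{-12000}n/2$. The results for undirected graphs do not transfer, because a regular tournament can be very far from quasirandom. For example, an edge may lie in no transitive triangle in which its ends come first and second.

Our main result is that, for squares, the trivial upper bound is asymptotically attained in every regular tournament. In fact, neither exact regularity nor completeness is needed.

\begin{thm}\label{main}
For every $\eps>0$ there are $\delta>0$ and $n_0$ such that every oriented graph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(1/2-\delta)n$ contains at least $(1/4-\eps)n$ edge-disjoint squares of Hamilton cycles.
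\end{thm}

The corresponding covering problem has the same answer.

\begin{thm}\label{cover}
For every $\eps>0$ there are $\delta>0$ and $n_0$ such that the edges of every oriented graph $G$ on $n\ge n_0$ vertices with $\delta^0(G)\ge(1/2-\delta)n$ can be covered by at most $(1/4+\eps)n$ squares of Hamilton cycles of $G$.
\end{thm}

A regular tournament has odd order, and the square of an odd cycle is the union of two Hamilton cycles. Thus Theorem \ref{main} implies the approximate form of Kelly's conjecture. Combined with the work of K\"uhn and Osthus, it also gives a strengthening of Theorem \ref{kelly}.

\begin{thm}\label{pairs}
For every $\eps>0$, every sufficiently large regular tournament on $n$ vertices has a Hamilton decomposition in which all but at most $\eps n$ cycles are grouped into pairs, and the union of each pair is the square of a Hamilton cycle.
\end{thm}

Our last result shows that some error term is necessary in Theorem \ref{main}, and that the theorem does not extend to high powers.

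\begin{thm}\label{construction}
For every odd $s\ge3$ there is a regular tournament $T$ on $n=3s$ vertices with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item If $3\nmid s$, then $T$ has no decomposition into squares of Hamilton cycles.
\item For $2\le k<n/2$, it has fewer than $\frac{n}{3(k-1)}$ edge-disjoint $k$-th powers of Hamilton cycles.
\end{enumerate}
\end{thm}

When $s\equiv7\pmod{12}$, the number $(n-1)/4$ is an integer, so the obstruction in (i) does not come from the degrees. The bound in (ii) is smaller than $n/2k$ exactly when $k\ge4$. Hence the asymptotic form of Kelly's conjecture is true for $k\le2$ and false for $k\ge4$. We do not settle the case $k=3$.

\subsection{Proof outline}
The proof has two parts. The first explains why the edges of a regular tournament can be shared evenly among squares of cycles. The second turns this into a packing of spanning squares.

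\medskip\noindent{\bf A walk along transitive triangles}\medskip

\noindent Let $T$ be a tournament in which all in- and out-degrees equal $d$, and let $xy$ be an edge. Suppose that $x$ and $y$ have $a$ common out-neighbors and $b$ common in-neighbors, and that $t$ vertices $u$ satisfy $x\to u\to y$. Counting the out-neighbors of $x$ and the in-neighbors of $y$ gives
\begin{equation}\label{identity}
a+t=b+t=d-1.
\end{equation}
Now view each transitive triangle $xyz$ as a step from the edge $xy$ to the edge $yz$, which also uses the edge $xz$. A sequence of such steps traces the square of a walk. Since $a=b$, every edge is entered by as many steps as leave it, so the steps can be partitioned into closed tours. In these tours the edge $xy$ joins consecutive vertices $a$ times and vertices at distance two $t$ times. By \eqref{identity}, the total is the same for every edge, although $a$ and $t$ themselves may vary widely.

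The identity \eqref{identity} is elementary and well known. The point is that it provides a perfect fractional decomposition into squares of closed walks, with no structural information about $T$.

\medskip\noindent{\bf From walks to Hamilton cycles}\medskip

\noindent We first set aside a sparse random set of edges, and a small random set of vertices for each of the cycles we intend to build. A version of the above walk gives weights on squares of paths of large constant length in what remains. A matching theorem for hypergraphs turns these weights into about $n/4$ edge-disjoint families of paths, each almost spanning. We then link each family into one cycle and insert the missing vertices. No absorbing path has to be built in advance, because the packed paths already contain many places where any given vertex fits.

Passing from a fractional solution to long paths and then to spanning cycles is an established strategy; see in particular Joos, K\"uhn and Sch\"ulke \cite{JKS}. Inserting vertices at the end is the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

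\medskip\noindent\textbf{Notation:} We write $xy$ or $x\to y$ for an edge from $x$ to $y$, and $N^+(v)$, $N^-(v)$ for the out- and in-neighborhood of $v$. For sets $A,B$, which may intersect, $e(A,B)$ is the number of edges with tail in $A$ and head in $B$. A \emph{square path} is a sequence $x_1\dots x_h$ of distinct vertices together with the \emph{short} edges $x_jx_{j+1}$ and the \emph{long} edges $x_jx_{j+2}$. Its \emph{first} and \emph{last} edges are $x_1x_2$ and $x_{h-1}x_h$, and these are its \emph{end edges}. A \emph{segment} is a subsequence of consecutive vertices. We regard a transitive triangle as a square path on three vertices. We write $x=y\pm z$ for $|x-y|\le z$, and $x\ll y$ means that $x$ is sufficiently small in terms of $y$ and of all constants to its right.

\medskip
Section \ref{prelim} collects the tools we need. In Section \ref{weights} we construct the weights, and in Section \ref{proofmain} we prove Theorem \ref{main}. Theorems \ref{cover} and \ref{pairs} are deduced in Section \ref{consequences}, and Theorem \ref{construction} is proved in Section \ref{upper}. We finish with some open problems.

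\section{Preliminaries}\label{prelim}
In Sections \ref{prelim}--\ref{proofmain}, $G$ is an oriented graph on a set $V$ of $n$ vertices, where $n$ is large, $\delta\le10^{-3}$ and $\delta^0(G)\ge(1/2-\delta)n$. All in- and out-degrees are then at most $(1/2+\delta)n$. Each vertex is non-adjacent to at most $2\delta n$ vertices, counting itself, so
\begin{equation}\label{dense}
\text{every } Z\subseteq V \text{ spans at least } |Z|(|Z|-2\delta n)/2 \text{ edges.}
\end{equation}

\subsection{A few simple lemmas}
We begin with the quantities from the outline.

\begin{defn}
For an edge $xy$, let
\[
a(xy)=|N^+(x)\cap N^+(y)|,\qquad b(xy)=|N^-(x)\cap N^-(y)|,\qquad t(xy)=|N^+(x)\cap N^-(y)|,
\]
and put $c(xy)=n/2-t(xy)$. The edge is \emph{$\theta$-good} if $c(xy)\ge\theta n$, and \emph{$\theta$-bad} otherwise.
\end{defn}

\begin{lem}\label{balance}
Every edge $e$ satisfies $a(e)=c(e)\pm3\delta n$ and $b(e)=c(e)\pm3\delta n$.
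\end{lem}
\begin{proof}
Let $e=xy$. The sum $a(e)+t(e)$ counts the out-neighbors of $x$ that are adjacent to $y$, and $b(e)+t(e)$ counts the in-neighbors of $y$ that are adjacent to $x$. Both lie between $(1/2-3\delta)n$ and $(1/2+\delta)n$.
\end{proof}

\begin{lem}\label{fewbad}
If $\theta\ge8\delta$, then every vertex is the tail of at most $3\theta n$ edges that are $\theta$-bad, and the head of at most $3\theta n$ such edges.
\end{lem}
\begin{proof}
Fix $y$, and let $Z$ be the set of $z\in N^+(y)$ for which $yz$ is $\theta$-bad. Each $z\in Z$ has at most $a(yz)\le(\theta+3\delta)n$ out-neighbors in $Z$. Comparing this with \eqref{dense} gives $|Z|\le2(\theta+3\delta)n+2\delta n\le3\theta n$. The second statement follows by reversing all edges.
\end{proof}

\begin{lem}\label{halves}
If $A,B\subseteq V$ both have size at least $0.48n$, then $e(A,B)\ge n^2/250$.
\end{lem}
\begin{proof}
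If $|A\cap B|\ge n/10$, apply \eqref{dense} to $A\cap B$. Otherwise $S=A\setminus B$ has size at least $0.38n$. The number of edges from $S$ to $V\setminus B$ is at most
\[
|S|^2/2+|S|(n-|B|-|S|)\le0.33n|S|.
\]
Hence $e(S,B)\ge(0.499-0.33)n|S|\ge n^2/250$.
\end{proof}

We also use the following standard fact, which is proved by applying the Cauchy--Schwarz inequality once in each coordinate.

\begin{lem}\label{box}
If $F\subseteq V^s$ has size at least $pn^s$, then there are at least $p^{2^s}n^{2s}$ sequences $(u_1^0,u_1^1,\dots,u_s^0,u_s^1)$ such that $(u_1^{j_1},\dots,u_s^{j_s})\in F$ for all $j_1,\dots,j_s\in\{0,1\}$.
\end{lem}

\subsection{Absorbing and linking}
Two small structures will be used to assemble the cycles.

\begin{defn}
An \emph{absorber} for a vertex $v$ is a square path $x_1x_2x_3x_4$ with $x_1,x_2\in N^-(v)$ and $x_3,x_4\in N^+(v)$. A \emph{link} from an edge $xy$ to a disjoint edge $x'y'$ is a sequence $z_1\dots z_8$ such that $xyz_1\dots z_8x'y'$ is a square path. The \emph{edges of the link} are the $19$ edges of this path other than $xy$ and $x'y'$.
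\end{defn}

If an absorber for $v$ is a segment of the square of a cycle that misses $v$, then placing $v$ between $x_2$ and $x_3$ gives the square of a longer cycle. The only new edges are the four at $v$. From now on, let $\alpha=10^{-11}$.

\begin{lem}\label{absorbers}
If $8\delta\le\theta\le10^{-12}$, then every vertex has at least $\alpha n^4$ absorbers whose end edges are $\theta$-good.
\end{lem}
\begin{proof}
By Lemma \ref{halves}, there are at least $n^2/250$ edges from $N^-(v)$ to $N^+(v)$. Lemma \ref{box} gives at least $250^{-4}n^4$ quadruples with $u,u'\in N^-(v)$ and $z,z'\in N^+(v)$ in which both $u,u'$ send edges to both $z,z'$. By Lemma \ref{fewbad}, in all but $2(2\delta+6\theta)n^4$ of them, each of the pairs $\{u,u'\}$ and $\{z,z'\}$ spans a $\theta$-good edge. Ordering each pair along its edge gives an absorber, and each absorber arises at most four times.
\end{proof}

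\begin{lem}\label{links}
For every $\beta>0$ there is $\mu>0$ such that the following holds if $1/n\ll\delta\ll\beta$. For any two disjoint $\beta$-good edges $xy$ and $x'y'$, there are at least $\mu n^8$ links from $xy$ to $x'y'$.
\end{lem}
\begin{proof}
The sets $X=N^+(x)\cap N^+(y)$ and $Y=N^-(x')\cap N^-(y')$ have size at least $\beta n/2$, by Lemma \ref{balance}. Let $A$ be the set of vertices with at least $|X|/100$ in-neighbors in $X$. Summing the out-degrees in $X$ gives $(1/2-\delta)n|X|\le|A||X|+n|X|/100$, so $|A|\ge0.48n$. Similarly, the set $B$ of vertices with at least $|Y|/100$ out-neighbors in $Y$ has size at least $0.48n$.

By Lemma \ref{halves}, there are therefore at least $10^{-7}\beta^2n^4$ walks $u_1\to u_2\to u_3\to u_4$ with $u_1\in X$ and $u_4\in Y$. Lemma \ref{box} turns these into at least $(10^{-7}\beta^2)^{16}n^8$ sequences of four pairs, in which the first pair lies in $X$, the last lies in $Y$, and each pair sends all four edges to the next. At most $8\delta n^8+O(n^7)$ of these sequences contain a non-adjacent pair, a repeated vertex, or one of $x,y,x',y'$. In each of the others, ordering every pair along its edge gives a link. Each link arises at most $16$ times.
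\end{proof}

\subsection{Matchings in hypergraphs}
Apart from standard concentration inequalities, the only outside result in the proof of Theorem \ref{main} is a theorem of Ehard, Glock and Joos. The \emph{codegree} of two vertices in a hypergraph is the number of edges containing both. For a function $f$ on the edges and a set $M$ of edges, we write $f(M)=\sum_{e\in M}f(e)$.

\begin{thm}[{\cite[Theorem 1.2]{EGJ}}]\label{nibble}
Let $\sigma\in(0,1)$, $r\ge2$ and $\xi=\sigma/(50r^2)$, and let $\Delta$ be sufficiently large. Let $\cH$ be an $r$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1-\sigma}$, and at most $\exp(\Delta^{\xi^2})$ edges. Suppose we are given at most $\exp(\Delta^{\xi^2})$ functions $f\colon E(\cH)\to\mathbb R_{\ge0}$, each satisfying $f(E(\cH))\ge\Delta^{1+\sigma}\max_e f(e)$. Then $\cH$ has a matching $M$ such that
\[
f(M)=(1\pm\Delta^{-\xi})f(E(\cH))/\Delta
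\]
for each of these functions.
\end{thm}

\section{Weighting square paths}\label{weights}
In this section we carry out the first part of the outline. We may assume $\eps\le1/20$. Fix constants
\[
1/n\ll\delta\ll\theta\ll1/\ell\ll\beta\ll\eps,
\]
where $\ell$ is an integer, and let $\mu$ be given by Lemma \ref{links} for $\beta$. Put
\[
m=\lceil(1/4-\eps)n\rceil,\qquad q=(1-\eps)^2(1-\beta),\qquad D=(1-\eps)(1-\beta)qn^2/8.
\]
Note that $4/5\le q\le1-\eps$ and $n^2/12\le D\le(1-\eps)n^2/8$.

\subsection{Preparation}
We reserve a set $R$ of edges and sets $W_1,\dots,W_m$ of vertices. Let $G_i$ be obtained from $G$ by deleting the edges in $R$ and the vertices in $W_i$, and let $a_i,b_i,t_i$ denote the functions $a,b,t$ computed in $G_i$. The function $c$ and the notion of a good edge always refer to $G$.

An \emph{$i$-absorber} for $v$ is an absorber for $v$ that is a square path in $G_i$, has $\theta$-good end edges, and is joined to $v$ by four edges of $R$. An \emph{$i$-link} is a link whose vertices are in $W_i$ and whose edges are in $R$.

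\begin{lem}\label{prep}
We can choose $R,W_1,\dots,W_m$ so that the following hold for every $i\in[m]$.
\begin{enumerate}[label=(P\arabic*),nosep]
\item $|W_i|\le2\beta n$, and each vertex lies in at most $2\beta m$ of the sets $W_1,\dots,W_m$.
\item Each edge $e$ of $G_i$ has $a_i(e),b_i(e)=qc(e)\pm4\delta n$ and $t_i(e)\le qt(e)+\delta n$.
\item Each vertex of $G_i$ is the first vertex of $D\pm2\delta n^2$ transitive triangles in $G_i$, and the last vertex of $D\pm2\delta n^2$ of them.
\item Each vertex of $G$ has at least $\alpha\eps^4n^4/2$ $i$-absorbers.
\item There are at least $\mu\beta^8\eps^{19}n^8/2$ $i$-links from any $\beta$-good edge of $G$ to any disjoint $\beta$-good edge of $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Put each edge into $R$ with probability $\eps$ and each vertex into each $W_i$ with probability $\beta$, all independently. Then (P1) holds with high probability by Chernoff's bound.

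We next compute the expectations in the other statements. For (P2), a vertex counted by $a(e)$, $b(e)$ or $t(e)$ survives, together with its two edges to $e$, with probability $q$, and we use Lemma \ref{balance}. For (P3), each in- and out-neighborhood in $G$ spans $n^2/8\pm\delta n^2$ edges by \eqref{dense}. Given that $v\notin W_i$, a triangle at $v$ survives with probability $(1-\eps)(1-\beta)q$. For (P4), an absorber from Lemma \ref{absorbers} is an $i$-absorber with probability $\eps^4(1-\eps)^5(1-\beta)^4\ge0.6\eps^4$. For (P5), a link from Lemma \ref{links} is an $i$-link with probability $\beta^8\eps^{19}$.

Each of these variables counts $s$-tuples of vertices attached to at most four fixed vertices, where $s\in\{1,2,4,8\}$. Changing the status of one vertex, or of one edge at a fixed vertex, alters the count by $O(n^{s-1})$. Changing any other edge alters it by $O(n^{s-2})$. By McDiarmid's inequality, the count is within $n^{s-1/3}$ of its mean with probability $1-\exp(-\Omega(n^{1/3}))$. A union bound finishes the proof.
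\end{proof}

\subsection{The weights}
For an edge $e$ of $G$, let $\kappa(e)=qc(e)+4\delta n$. Since $-\delta n\le c(e)\le n/2$, we have $3\delta n\le\kappa(e)\le n$. By (P2), every edge $e$ of $G_i$ satisfies
\begin{equation}\label{kappa}
\kappa(e)-8\delta n\le a_i(e),\,b_i(e)\le\kappa(e).
\end{equation}
Define the \emph{weight} of a square path $Q=x_1\dots x_h$ with $h\ge3$ by
\[
w(Q)=\prod_{j=2}^{h-2}\frac1{\kappa(x_jx_{j+1})}.
\]
Thus every transitive triangle has weight $1$. Adding a vertex at one end of $Q$ divides the weight by $\kappa(e)$, where $e$ is the end edge of $Q$ on that side. The next lemma says that extending a path almost preserves the total weight.

\begin{lem}\label{extend}
Let $Q$ be a square path in $G_i$ on $h\ge3$ vertices, and let $r,s\ge0$ satisfy $r+h+s\le\ell$. Consider the square paths in $G_i$ obtained by adding $r$ vertices before $Q$ and $s$ vertices after it. Their total weight is at most $w(Q)$. If the end edges of $Q$ are $\theta$-good, it is at least $(1-\beta)w(Q)$.
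\end{lem}
\begin{proof}
Add the vertices one at a time. By \eqref{kappa}, an extension at the end edge $e$ has at most $\kappa(e)$ choices, and it divides the weight by $\kappa(e)$. This proves the upper bound.

For the lower bound, we count only those extensions in which both end edges are $\theta^j$-good just before step $j$, for every $j$. Suppose step $j$ takes place at the end edge $e$, so that $\kappa(e)\ge\frac45\theta^jn$. By \eqref{kappa} and Lemma \ref{fewbad}, the number of new vertices that extend the path and create a $\theta^{j+1}$-good end edge is at least
\[
\kappa(e)-8\delta n-\ell-3\theta^{j+1}n\ge(1-5\theta)\kappa(e).
\]
Here we used $\delta\ll\theta\ll1/\ell$. The total weight is therefore at least $(1-5\theta)^\ell w(Q)\ge(1-\beta)w(Q)$.
\end{proof}

The paths that we pack will later be linked, so their end edges must be good at a scale that does not depend on $\ell$. The following lemma shows that this requirement costs little at every vertex.

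\begin{lem}\label{badends}
Let $v\in V(G_i)$ and $j\in[\ell]$. The square paths $x_1\dots x_\ell$ in $G_i$ with $x_j=v$ and a $\beta$-bad end edge have total weight at most $14\beta n^2$.
\end{lem}
\begin{proof}
By symmetry, it suffices to prove the bound $7\beta n^2$ for the paths whose last edge is $\beta$-bad. By Lemma \ref{fewbad}, there are at most $3\beta n^2$ edges that are $\beta$-bad.

If $j\ge\ell-2$, group the paths by their last three vertices. By Lemma \ref{fewbad}, there are at most $3\beta n^2$ groups, and by Lemma \ref{extend} each has weight at most $1$.

Now let $j\le\ell-3$, and group the paths by the segment $Q=x_{j+1}\dots x_\ell$. Let $e(Q)$ be the first edge of $Q$. Applying Lemma \ref{extend} to the path $vQ$ shows that the group of $Q$ has weight at most $w(Q)/\kappa(e(Q))$.

The square paths in $G_i$ on $\ell-j$ vertices with a given first edge $e$ have total weight at most $a_i(e)\le\kappa(e)$. Hence the segments for which $e(Q)$ is $\beta$-bad contribute at most $3\beta n^2$. Similarly, the square paths on $\ell-j$ vertices with a given $\beta$-bad last edge $e'$ have total weight at most $b_i(e')\le\kappa(e')\le\beta n$. It follows that $\sum_Qw(Q)\le3\beta^2n^3$. If $e(Q)$ is $\beta$-good, then $\kappa(e(Q))\ge\frac45\beta n$, so these segments contribute at most $4\beta n^2$.
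\end{proof}

Let $\cP_i$ be the set of square paths on $\ell$ vertices in $G_i$ whose end edges are $\beta$-good. For $v\in V$ and $P\in\cP_i$, let $g_{v,i}(P)$ be the number of segments of $P$ that are $i$-absorbers for $v$.

\begin{lem}\label{loads}
The following hold for every $i\in[m]$.
\begin{enumerate}[label=(\alph*),nosep]
\item The paths in $\cP_i$ that use a given edge have total weight at most $\ell(q/2+5\delta)n$.
\item For $v\in V(G_i)$ and $j\in[\ell]$, the paths in $\cP_i$ whose $j$-th vertex is $v$ have total weight between $(1-200\beta)D$ and $D+2\delta n^2$.
\item For every $v\in V$, we have $\sum_{P\in\cP_i}w(P)g_{v,i}(P)\ge\ell\alpha\eps^4n^3/4$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Fix a position of the edge $e$ in the path, and group the paths by a segment on three vertices containing that position. By Lemma \ref{extend}, each group has weight at most $1$. For a short edge there are at most $\max\{a_i(e),b_i(e)\}\le\kappa(e)$ groups, and for a long edge there are at most $t_i(e)$ groups. By (P2) and the definition of $c$, the total weight is at most
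\[
\ell\bigl(\kappa(e)+t_i(e)\bigr)\le\ell\bigl(qc(e)+qt(e)+5\delta n\bigr)=\ell(q/2+5\delta)n.
\]

(b) First consider all square paths $x_1\dots x_\ell$ in $G_i$ with $x_j=v$. Group them by $x_jx_{j+1}x_{j+2}$ if $j\le\ell-2$, and by $x_{j-2}x_{j-1}x_j$ otherwise. The upper bound follows from (P3) and Lemma \ref{extend}. By Lemma \ref{fewbad}, at most $6\theta n^2$ of the triangles counted in (P3) have a $\theta$-bad end edge. So the total weight is at least $(1-\beta)(D-2\delta n^2-6\theta n^2)\ge(1-2\beta)D$. By Lemma \ref{badends}, restricting to $\cP_i$ removes at most $14\beta n^2\le168\beta D$.

(c) Fix one of the $\ell-3$ positions of a segment on four vertices. Every $i$-absorber has weight at least $1/n$ and has $\theta$-good end edges. By (P4) and Lemma \ref{extend}, the square paths on $\ell$ vertices in $G_i$ with an $i$-absorber for $v$ in this position have total weight at least $(1-\beta)\alpha\eps^4n^3/2$. Summing Lemma \ref{badends} over the first vertex shows that the paths outside $\cP_i$ have total weight at most $14\beta n^3$. Each position therefore contributes at least $\alpha\eps^4n^3/3$.
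\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}
We keep the setting of Section \ref{weights} and build $m$ edge-disjoint squares of Hamilton cycles in three stages.

\subsection{Packing the paths}
The first stage produces almost all edges of the final cycles.

\begin{lem}\label{packing}
There are families $\cM_i\subseteq\cP_i$ for $i\in[m]$, each consisting of vertex-disjoint paths, such that no edge is used twice in all of them together and the following hold.
\begin{enumerate}[label=(M\arabic*),nosep]
\item Each family misses at most $300\beta n$ vertices of $G$.
\item Each vertex of $G$ is missed by at most $300\beta m$ families.
\item Each vertex lies on an end edge of at most $5m/\ell$ of the paths.
\item For all $v\in V$ and $i\in[m]$, at least $\alpha\eps^4n$ segments of paths in $\cM_i$ are $i$-absorbers for $v$.
\end{enumerate}
\end{lem}
\begin{proof}
We define a hypergraph on the vertex set $E(G)\cup(V\times[m])$. To each pair $(P,i)$ with $P\in\cP_i$ we associate the set $E(P)\cup(V(P)\times\{i\})$, which has size $3\ell-3$. A matching among these sets is exactly a collection of families with the required disjointness properties.

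Let $K=(3\delta n)^{\ell-3}$, so that $Kw(P)\le1$ for all $P$. Form $\cH$ by keeping each pair $(P,i)$ independently with probability $Kw(P)$. Put
\[
\Delta=K\ell(D+3\delta n^2)=\Theta(n^{\ell-1}).
\]
By Lemma \ref{loads}(b), the expected degree of $(v,i)$ is at most $K\ell(D+2\delta n^2)$. By Lemma \ref{loads}(a) and the choice of $m$, the expected degree of an edge of $G$ is at most
\[
K\ell m(q/2+5\delta)n\le K\ell D.
\]
So with high probability all degrees in $\cH$ are at most $\Delta$. Two vertices of $\cH$ determine either the index $i$ and at least two vertices of $P$, or at least three vertices of $P$. Hence all codegrees are $O(n^{\ell-2})$, which is at most $\Delta^{1-1/\ell}$.

Consider the following functions of a pair $(P,i')$, for all $i\in[m]$ and $v\in V$. The last column bounds the expected sum of the function over $E(\cH)$, and it follows from (P1) and Lemma \ref{loads}.
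\[
\begin{array}{ll}
\ell\cdot\mathbf 1[i'=i] & \text{at least } (1-202\beta)nK\ell D,\\[2pt]
\mathbf 1[v\in V(P)] & \text{at least } (1-202\beta)mK\ell D,\\[2pt]
\mathbf 1[v\text{ lies on an end edge of }P] & \text{between } 3mKD \text{ and } 4mK(D+2\delta n^2),\\[2pt]
g_{v,i}(P)\cdot\mathbf 1[i'=i] & \text{at least } K\ell\alpha\eps^4n^3/4.
\end{array}
\]
These $O(n^2)$ functions take values in $[0,\ell]$, and each expectation is $\Omega(n\Delta)$. By Chernoff's bound, we can fix $\cH$ so that its degrees are at most $\Delta$ and each sum is $1\pm o(1)$ times its expectation. Since $\Delta^{1/\ell}=o(n)$, Theorem \ref{nibble} applies with $\sigma=1/\ell$. It gives a matching on which each function sums to $(1\pm o(1))/\Delta$ times the above expectation. The four rows now give (M1)--(M4) in order, where for (M4) we use $D+3\delta n^2\le n^2/8$.
\end{proof}

\subsection{Linking the paths}\label{linking}
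Order each family $\cM_i$ cyclically. We join the last edge of each path to the first edge of the next path by an $i$-link. At most $n/\ell$ links are needed for each $i$, and so at most $n^2/\ell$ in total. We choose them one at a time, and let $U\subseteq R$ be the set of edges used so far.

Call a vertex \emph{busy} if it belongs to at least $n/\sqrt\ell$ of the links chosen so far. There are never more than $8n/\sqrt\ell$ busy vertices, and we never put a busy vertex in a new link. A link uses four edges at each of its own vertices, and at most two edges at each vertex of the two edges it joins. By (M3), every vertex is thus always incident with at most $5n/\sqrt\ell$ edges of $U$.

When choosing a new $i$-link, we avoid the busy vertices, the vertices of earlier $i$-links, and the edges of $U$. The first two conditions forbid at most $16n/\sqrt\ell$ vertices. The number of excluded links is therefore at most
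\[
8\cdot\frac{16n}{\sqrt\ell}\cdot n^7+19\cdot\frac{5n}{\sqrt\ell}\cdot n^7=\frac{223n^8}{\sqrt\ell}.
\]
As $1/\ell\ll\beta\ll\eps$, this is less than the number of $i$-links given by (P5). So all links can be chosen.

The paths of $\cM_i$ avoid $W_i$ and $R$, while the $i$-links use only $W_i$ and $R$. We have therefore built edge-disjoint squares of cycles $Z_1,\dots,Z_m$, where $Z_i$ contains all paths of $\cM_i$.

\subsection{Finishing the proof}\label{absorbing}
It remains to insert each vertex $v$ into every cycle $Z_i$ that misses it. By (M1), there are at most $300\beta nm\le100\beta n^2$ such pairs $(v,i)$. We treat them one at a time. For each pair we choose one of the $i$-absorbers for $v$ given by (M4), insert $v$ there, and add the four new edges to $U$.

Call a vertex \emph{overused} if it belongs to at least $\sqrt\beta n$ of the absorbers chosen so far. There are never more than $400\sqrt\beta n$ overused vertices, and we never choose an absorber that contains one. By (M2), the number of edges of $U$ at any vertex is then always at most
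\[
5n/\sqrt\ell+4\cdot300\beta m+\lceil\sqrt\beta n\rceil\le2\sqrt\beta n.
\]
When treating $(v,i)$, we forbid the overused vertices, the vertices joined to $v$ by an edge of $U$, and the at most $1200\beta n$ vertices of absorbers already chosen for $Z_i$. This forbids at most $500\sqrt\beta n$ vertices. Each vertex lies in at most four segments on four vertices of the paths in $\cM_i$. Since $2000\sqrt\beta<\alpha\eps^4$, some absorber from (M4) contains no forbidden vertex.

This absorber is disjoint from those used earlier for $Z_i$, so it is still a segment of the current cycle. The four edges joining it to $v$ lie in $R\setminus U$. Hence we can insert $v$ and keep all the squares edge-disjoint. At the end we have $m\ge(1/4-\eps)n$ edge-disjoint squares of Hamilton cycles. \qed

\section{Covers and Hamilton decompositions}\label{consequences}
\subsection{Covering all edges}
To cover the edges left over by Theorem \ref{main}, we need squares of Hamilton cycles through prescribed edges.

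\begin{lem}\label{matching}
There is an absolute constant $\gamma>0$ such that the following holds for large $n$. If $G$ is an $n$-vertex oriented graph with $\delta^0(G)\ge(1/2-\gamma)n$, then every matching $F$ of at most $\gamma n$ edges is contained in the square of a Hamilton cycle.
\end{lem}
\begin{proof}
Use the setting of Section \ref{weights} with $\eps=1/20$, and let $\gamma=\delta$. For each $\beta$-good edge $xy\in F$, take the square path $xy$. If $xy\in F$ is $\beta$-bad, then more than $(1/2-\beta)n$ vertices $u$ satisfy $x\to u\to y$. By Lemma \ref{fewbad}, for all but $6\beta n$ of them both $xu$ and $uy$ are $\beta$-good, and we take such a square path $xuy$. Choosing the vertices $u$ greedily, we obtain vertex-disjoint square paths with $\beta$-good end edges that contain $F$ and have at most $3\gamma n$ vertices in total.

Add these paths to the family $\cM_1$ of Lemma \ref{packing}, and discard the old paths that meet them. The discarded paths have at most $3\gamma\ell n$ vertices. The new family has at most $2n/\ell$ paths and misses at most $301\beta n$ vertices. For every $v$, the retained old paths contain at least $\alpha\eps^4n/2$ absorbers for $v$.

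Now link this one family as in Section \ref{linking}. Each link has to avoid at most $16n/\ell+3\gamma n$ vertices, which is possible by (P5). Then insert the missing vertices using disjoint absorbers in the retained old paths, as in Section \ref{absorbing}. These insertions do not remove any edge of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
Let $\eps'=\eps\gamma/10$, and let $\delta\le\gamma$ be small enough for Theorem \ref{main} with $\eps'$. Take at least $(1/4-\eps')n$ edge-disjoint squares of Hamilton cycles; there are fewer than $n/4$ of them. Every vertex is incident with at most $4\eps'n$ uncovered edges. By Vizing's theorem, these edges split into at most $4\eps'n+1$ matchings. Split each matching into at most $1/\gamma$ parts of size at most $\gamma n$, and cover each part using Lemma \ref{matching}. This takes at most $\eps n$ further squares.
\end{proof}

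\subsection{Pairing the cycles in a Hamilton decomposition}
An $n$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbors in $S$. We use the general form of the theorem of K\"uhn and Osthus.

\begin{thm}[\cite{KO}]\label{expanders}
For every $\eta>0$ there is $\tau>0$ such that the following holds for every $\nu>0$ and all sufficiently large $n$. Every $r$-regular digraph on $n$ vertices with $r\ge\eta n$ that is a robust $(\nu,\tau)$-outexpander has a Hamilton decomposition.
\end{thm}

\begin{proof}[Proof of Theorem \ref{pairs}]
We may assume that $\eps$ is small. Let $\tau\le1/2$ be given by Theorem \ref{expanders} for $\eta=\eps/2$, let $\delta<1$ be given by Theorem \ref{main} for $\eps/2$, and let $\nu\ll\tau$.

We first recall why the regular tournament $T$ is a robust $(\nu,\tau)$-outexpander. Suppose that $S$ violates the definition, and let $B$ be the set of vertices with fewer than $\nu n$ in-neighbors in $S$. Then $|S|+|B|>(1-\nu)n$ and $e(S,B)\le\nu n^2$. The second inequality gives $|S\cap B|\le2\sqrt\nu n$, so at most $3\sqrt\nu n$ vertices lie outside $S\cup B$. Hence at most $4\sqrt\nu n^2$ edges leave $S$. But by regularity exactly $|S|(n-|S|)/2\ge\tau n^2/4$ edges leave $S$, a contradiction.

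Form $R_0$ by taking each edge of $T$ independently with probability $\delta/2$. Fix a set $S$. Each vertex with at least $\nu n$ in-neighbors in $S$ keeps at least $\delta\nu n/4$ of them in $R_0$ with probability $1-e^{-\Omega(n)}$, and these events are independent. So the probability that $\nu n/2$ of them fail is $e^{-\Omega(n^2)}$. By a union bound over $S$ and Chernoff's bound, we can choose $R_0$ to be a robust $(\delta\nu/4,\tau)$-outexpander with $\delta^0(T-R_0)\ge(1/2-\delta)n$.

By Theorem \ref{main}, $T-R_0$ contains $\lceil(1/4-\eps/2)n\rceil$ edge-disjoint squares of Hamilton cycles. Since $n$ is odd, each is the union of two Hamilton cycles, formed by its short and its long edges. The rest of $T$ is regular of degree between $\eps n/2$ and $\eps n$, and it contains $R_0$. By Theorem \ref{expanders}, it has a Hamilton decomposition.
\end{proof}

\section{Upper bound constructions}\label{upper}
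Both parts of Theorem \ref{construction} come from the cyclic blow-up of a triangle. Yuster \cite{Y} used this tournament to limit packings of transitive triangles, and a variant of it gives the divisibility obstruction in \cite{DHLMPT}.

\begin{proof}[Proof of Theorem \ref{construction}]
Take disjoint sets $V_1,V_2,V_3$ of size $s$, place a regular tournament on each, and direct all edges from $V_i$ to $V_{i+1}$, with indices modulo $3$. The resulting tournament $T$ is regular.

Consider the $k$-th power of a Hamilton cycle in $T$, and cut the cycle into maximal \emph{runs} of consecutive vertices in the same part. A run in $V_i$ is preceded by a vertex of $V_{i-1}$ and followed by a vertex of $V_{i+1}$. There is no edge from the former vertex to the latter, so every run has at least $k$ vertices.

For (i), let $k=2$. Each passage from a run in $V_1$ to the next run uses exactly three edges from $V_1$ to $V_2$, and no other such edges are used. A decomposition into squares would therefore force $3\mid s^2$.

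For (ii), note that a run of length $L\ge k$ spans $kL-\binom{k+1}2\ge(k-1)L/2$ edges of the power. So each power uses at least $(k-1)n/2$ edges inside the parts. There are $3\binom s2<n^2/6$ such edges in $T$, and the bound follows.
\end{proof}

\section{Concluding remarks}
We have shown that every regular tournament can be almost decomposed into squares of Hamilton cycles, and that this fails from the fourth power on. The remaining case is that of cubes: does every regular tournament contain $(1/6-o(1))n$ edge-disjoint cubes of Hamilton cycles? For $k=3$ the bound in Theorem \ref{construction}(ii) is exactly $n/6$, so a positive answer would have no room to spare. The identity \eqref{identity} does not help directly, since three vertices of a regular tournament can have very different numbers of common in- and out-neighbors.

It would also be interesting to know the true error term in Theorem \ref{main}. Our construction only rules out an exact decomposition, and perhaps every regular tournament contains $n/4-O(1)$ edge-disjoint squares of Hamilton cycles.

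Finally, our argument needs $\delta$ to be small in terms of $\eps$. One can ask whether there is an absolute constant $c>0$ such that every $d$-regular oriented graph with $d\ge(1/2-c)n$ has $(1/2-o(1))d$ edge-disjoint squares of Hamilton cycles. We have not determined the semidegree that forces even one such square in an oriented graph, which was asked for in \cite{DMS}. The best known lower bound for that problem is about $5n/11$ \cite{DHLMPT,WWY}.

\begin{thebibliography}{99}
\bibitem{BH} B. Bollob\'as and R. H\"aggkvist, Powers of Hamilton cycles in tournaments, \emph{J. Combin. Theory Ser. B} 50 (1990), 309--318.
\bibitem{CKKO} P. Condon, J. Kim, D. K\"uhn and D. Osthus, A bandwidth theorem for approximate decompositions, \emph{Proc. London Math. Soc.} 118 (2019), 1393--1449.
\bibitem{DHLMPT} L. DeBiasio, J. Han, A. Lo, T. Molla, S. Piga and A. Treglown, Powers of Hamilton cycles in oriented and directed graphs, arXiv:2412.18336.
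\bibitem{DMS} N. Dragani\'c, D. Munh\'a Correia and B. Sudakov, Tight bounds for powers of Hamilton cycles in tournaments, arXiv:2103.10414.
\bibitem{EGJ} S. Ehard, S. Glock and F. Joos, Pseudorandom hypergraph matchings, \emph{Combin. Probab. Comput.} 29 (2020), 868--885.
\bibitem{FLS} A. Ferber, E. Long and B. Sudakov, Counting Hamilton decompositions of oriented graphs, arXiv:1609.09550.
\bibitem{JKS} F. Joos, M. K\"uhn and B. Sch\"ulke, Decomposing hypergraphs into cycle factors, preprint, 2021.
\bibitem{KSS} J. Koml\'os, G. N. S\'ark\"ozy and E. Szemer\'edi, Proof of the Seymour conjecture for large graphs, \emph{Ann. Comb.} 2 (1998), 43--60.
\bibitem{KO} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} 237 (2013), 62--146.
\bibitem{KOT} D. K\"uhn, D. Osthus and A. Treglown, Hamilton decompositions of regular tournaments, \emph{Proc. London Math. Soc.} 101 (2010), 303--335.
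\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
\bibitem{T} C. Thomassen, Hamilton circuits in regular tournaments, \emph{Ann. Discrete Math.} 27 (1985), 159--162.
\bibitem{WWY} Z. Wang, S. Wei and J. Yan, The exact total degree threshold for the square of a Hamilton cycle in digraphs, arXiv:2607.13831.
\bibitem{Y} R. Yuster, The number of edge-disjoint transitive triples in a tournament, arXiv:math/0304180.
\end{thebibliography}
\end{document}
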